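\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{df}[prop]{Definition}
\newtheorem{question}[prop]{Question}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbf Z}
\newcommand{\OO}{\mathcal O}

\title{Rational points on supersingular\\ generalized Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Brauer--Manin obstruction is the only obstruction to the
Hasse principle for all supersingular generalized Kummer surfaces of type
$\mu_n$ over a global field of characteristic $p\equiv -1$ mod $n$, where
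$n=3$ or $4$. Neither a conjecture nor a genericity condition is assumed.
The proof links these K3 surfaces, by inseparable maps in both directions,
to weak del Pezzo surfaces of degree at least $3$.
\end{abstract}

\section{Introduction}

Let $K$ be a global field and $X$ a smooth projective variety over $K$.
Every rational point of $X$ lies in the set $X(\mathbf A_K)^{\Br}$ of adelic
points orthogonal to the Brauer group. For a K3 surface over a number field,
Skorobogatov conjectured that the rational points are dense in this set
(cf.\ Colliot-Th\'el\`ene--Skorobogatov \cite[Conj.~14.3.12]{CTS}).
Over function fields, Valloni \cite{V} found a K3 surface on which density
fails. We shall be concerned with the existence of rational points.

\begin{question}\label{q}
For which K3 surfaces $X$ over a global function field does
$X(\mathbf A_K)^{\Br}\neq\emptyset$ imply $X(K)\neq\emptyset$?
\end{question}

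The closest earlier results concern Kummer surfaces over number fields.
Skorobogatov--Swinnerton-Dyer \cite{SSD} and Harpaz--Skorobogatov \cite{HS}
proved Hasse principles assuming the finiteness of Tate--Shafarevich groups.
Over $\mathbf Q$, statements of this kind for Kummer surfaces of product type
have recently become unconditional
(Colliot-Th\'el\`ene--Skorobogatov \cite{CTS2}). These results rest on
Swinnerton-Dyer's method of descent, and they impose conditions on the Galois
action and on the bad places. We use a different method, which needs no such
conditions. It applies to the twisted forms of some of the generalized Kummer
surfaces of Katsura \cite{Ka}.

\begin{df}\label{def}
Let $n=3$ or $4$, and let $K$ be a field of characteristic $p\nmid n$.
Let $Y$ be a torsor under an abelian surface $A$ over $K$. Suppose that
$\mu_n$ acts on $Y$, and that the induced action on $\Lie(A)$ has weights
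$1$ and $-1$. The minimal resolution $X$ of $Y/\mu_n$ is a K3 surface, called
a generalized Kummer surface of type $\mu_n$. We call it supersingular if
$A$ is supersingular.
\end{df}

Write $\Br_1(X)$ for the group of Brauer classes which vanish over a
separable closure of $K$. Our main result is the following.

\begin{thm}\label{main}
Let $n=3$ or $4$, and let $K$ be a global field of characteristic
$p\equiv-1$ mod $n$. Let $X$ be any supersingular generalized Kummer surface
of type $\mu_n$ over $K$. If $X(\mathbf A_K)^{\Br_1}\neq\emptyset$, then
$X(K)\neq\emptyset$.
\end{thm}

\begin{cor}\label{cor}
Over a global field of characteristic $p$, the Brauer--Manin obstruction is
the only obstruction to the Hasse principle for the K3 models of the surfaces
\begin{enumerate}
\item[(i)] $z^3=f(x)g(y)$, with $f,g$ any separable cubic polynomials, if
$p\equiv2$ mod $3$;
\item[(ii)] $z^4=f(x)g(y)$, with $f,g$ any separable quadratic polynomials,
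if $p\equiv3$ mod $4$.
\end{enumerate}
\end{cor}

The obstruction does occur on these surfaces (Example \ref{ex:fail}).
We also obtain an analogue of Springer's theorem on quadrics, valid over
arbitrary fields.

\begin{thm}\label{index}
Let $n=3$ or $4$, and let $X$ be a supersingular generalized Kummer surface
of type $\mu_n$ over any field $K$ of characteristic $p\equiv-1$ mod $n$.
If $X$ has a closed point of degree prime to $n$, then $X(K)\neq\emptyset$.
\end{thm}

The proofs use the observation of Katsura--Sch\"utt
\cite[Sections 3--5]{KS} that dividing by $\alpha_p$ changes the weights of
the action, and so turns the K3 quotient into a rational surface. We carry
this out over $K$ and construct a map in the opposite direction. The
reduction theory of binary Hermitian forms then provides a model of the
rational surface over $K$ with $K_S^2\geq 3$. To this model we apply Tian's
theorem on zero-cycles \cite{T} and, for $n=3$, the recent theorem of
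Alexeev--Schreieder on cubic surfaces \cite{AS}. Our answer to Question
\ref{q} is confined to the surfaces of Theorem \ref{main}; we prove nothing
about other K3 surfaces, or about weak approximation.

\section{Preliminaries on scalar actions}
\label{s:prel}

From now on $n\in\{3,4\}$, and $K$ is a field of characteristic
$p\equiv-1$ mod $n$. Let $K^s\subset k$ be a separable and an algebraic
closure of $K$. Fix a primitive $n$-th root of unity $\zeta\in k$.
Let $E$ be an elliptic curve over $k$ with an automorphism $\tau$ of order
$n$ which acts on $\Lie(E)$ by $\zeta$. The ring $\OO=\Z[\tau]$ is the ring
of Eisenstein or Gaussian integers, and we regard it as a lattice in
$\mathbf C$. The prime $p$ is inert in $\OO$, so $E$ is supersingular.

The first lemma is a standard instance of Serre's tensor construction.

\begin{lm}\label{power}
Let $B$ be a supersingular abelian variety of dimension $g$ over $k$, with an
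automorphism $\tau$ of order $n$ acting on $\Lie(B)$ as the scalar $\zeta$.
Then there is a $\tau$-equivariant isomorphism $B\cong E^g$.
\end{lm}

\begin{proof}
The endomorphism $\tau-1$ (for $n=3$) or $\tau^2-1$ (for $n=4$) has bijective
differential, so it is an isogeny. Hence $\tau$ is a root of the $n$-th
cyclotomic polynomial, and $\OO$ acts on $B$. For each prime $\ell$,
including $p$, the map
\[
\Hom(E,B)\otimes\Z_\ell\longrightarrow
\Hom(E[\ell^\infty],B[\ell^\infty])
\]
is injective with torsion-free cokernel. Both sides have rank $4g$, so it is
bijective. We claim that $B[\ell^\infty]\cong E[\ell^\infty]^g$ compatibly
with $\OO$, and that the ring of $\OO$-linear endomorphisms of
$E[\ell^\infty]$ is $\OO\otimes\Z_\ell$. Granting this, $\Hom_\OO(E,B)$ is
free of rank $g$ over $\OO$. A basis gives a homomorphism $E^g\to B$ which is
an isomorphism on all $\ell$-divisible groups, hence an isomorphism.

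For $\ell\neq p$, the claim holds because the Tate modules are free over
$\OO\otimes\Z_\ell$. For $\ell=p$, decompose the covariant Dieudonn\'e module
of $B$ into the eigenspaces of $\tau$, say $M=M_0\oplus M_1$. Since $p$ is
inert, $F$ and $V$ interchange the summands, which therefore both have rank
$g$. By assumption $M/VM=\Lie(B)$ comes from one summand only, say $M_0$.
Thus $VM_0=M_1$ and $VM_1=pM_0$. The semilinear operator $p^{-1}V^2$ is
bijective on $M_0$, so $M_0$ has a basis $e_1,\dots,e_g$ of fixed vectors.
Consequently $M$ is the direct sum of the $g$ isomorphic modules
$\langle e_i,Ve_i\rangle$. The same argument identifies each of them with the
Dieudonn\'e module of $E$, and shows that its ring of $\OO$-linear
endomorphisms is $W(\mathbf F_{p^2})=\OO\otimes\Z_p$.
\end{proof}

Now let $A'$ be a supersingular abelian surface over $K$ with an action of
$\mu_n$. We call the action \emph{scalar} if $\mu_n$ acts on $\Lie(A')$
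through a single faithful character. Assume this, and let
$\tau\in\mu_n(K^s)$ be the generator which acts by $\zeta$. Put
\[
\Lambda=\Hom_\OO(E,A'_k)\cong\OO^2 .
\]
Denote by $\mathcal L$ the set of $\tau$-stable elliptic subgroups of
$A'_k$. By Lemma \ref{power} for $g=1,2$, these are the images $E_\lambda$ of
the primitive vectors $\lambda\in\Lambda$, taken up to units. We have
\[
E_\lambda\cdot E_\mu=|\det(\lambda,\mu)|^2 .
\]
Abelian subvarieties are defined over $K^s$, so the Galois group of $K$ acts
on $\mathcal L$. It preserves intersection numbers.

\begin{lm}\label{config}
There is a finite Galois-stable subset $\Sigma\subset\mathcal L$ of one of
the following types:
\begin{enumerate}
\item[(a)] $|\Sigma|\geq2$, and any two members of $\Sigma$ have
intersection number $1$;
\item[(b)] $n=4$, $|\Sigma|\in\{4,6\}$, and any two members of $\Sigma$ have
intersection number $1$ or $2$.
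\end{enumerate}
\end{lm}

\begin{proof}
We use the classical reduction of binary Hermitian forms. Take an ample line
bundle $H$ on $A'$ defined over $K$, and set $h(\lambda)=\deg\lambda^*H$.
This is a positive definite quadratic form on $\Lambda$ with
$h(a\lambda)=|a|^2h(\lambda)$ for $a\in\OO$, so it is Hermitian. For
primitive $\lambda$ we have $h(\lambda)=H\cdot E_\lambda$, which is a
Galois-invariant function on $\mathcal L$.

Choose $\lambda\neq0$ with $h(\lambda)$ minimal and extend it to a basis
$\lambda,\mu$ of $\Lambda$. There are $z\in\mathbf C$ and $r>0$ such that
\[
h(a\lambda+b\mu)=h(\lambda)\left(|a+bz|^2+r|b|^2\right).
\]
Let $\delta=\min_{a\in\OO}|a+z|^2$. Then $\delta\leq1/3$ for $n=3$, and
$\delta\leq1/2$ for $n=4$. The choice of $\lambda$ gives $r\geq1-\delta$.
The elements $a$ at which $\delta$ is attained have mutual distance $1$, with
one exception: if $n=4$ and $\delta=1/2$, they are the four vertices of a
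unit square.

Suppose first that $E_\lambda$ is the only member of $\mathcal L$ of minimal
degree. The set
\[
\Sigma_0=\{E_{a\lambda+\mu}\mid a\in\OO,\ |a+z|^2=\delta\}
\]
consists of the curves of least degree among those having intersection number
$1$ with $E_\lambda$. Hence it is Galois-stable. In the exceptional case
$\Sigma_0$ is of type (b). Otherwise $\Sigma_0\cup\{E_\lambda\}$ is of type
(a).

Suppose next that there are several curves of minimal degree, and let
$\Sigma$ be the set of all of them. If $E_{a\lambda+b\mu}\in\Sigma$, then
\[
E_\lambda\cdot E_{a\lambda+b\mu}=|b|^2\leq \frac1r\leq\frac1{1-\delta}.
\]
This applies to each choice of $E_\lambda\in\Sigma$. So all intersection
numbers of distinct members are $1$ if $n=3$, and at most $2$ if $n=4$.
If the value $2$ does not occur, then $\Sigma$ is of type (a). If it occurs,
then $r=\delta=1/2$ for a suitable $\lambda$. In that case $\Sigma$ has one
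member with $b=0$, four with $|b|=1$, and one with $|b|^2=2$ and $a=-bz$.
Thus it is of type (b).
\end{proof}

\section{Inseparable quotients}
\label{s:insep}

Let $Y$, $A$ and $X$ be as in Definition \ref{def}, with $A$ supersingular.
Over an algebraically closed field, the first map in the next proposition and
its effect on the weights appear in Katsura--Sch\"utt
\cite[Prop.~4.3 and Section 5]{KS}.

\begin{prop}\label{sandwich}
There are a supersingular abelian surface $A'$ over $K$, an $A'$-torsor $Y'$
with an action of $\mu_n$, and finite surjective $\mu_n$-equivariant
$K$-morphisms
\[
Y\longrightarrow Y'\longrightarrow Y,
\]
such that the induced action on $A'$ is scalar.
\end{prop}

\begin{proof}
Write $\Lie(A)=L_1\oplus L_{-1}$ for the weight decomposition, which is
defined over $K$. The $p$-th power operation multiplies weights by $p$, so it
maps $L_{\pm1}$ to $L_{\mp1}$. It is nilpotent, because $A$ has $p$-rank
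zero. A nonzero semilinear map between lines is injective, so the operation
vanishes on one of the two lines, say $L_\varepsilon$. Let
$N\cong\alpha_p$ be the subgroup scheme of $A$ of height one with Lie algebra
$L_\varepsilon$. It is stable under $\mu_n$. We put
\[
A'=A/N,\qquad Y'=Y/N.
\]

To find the weights on $\Lie(A')$, consider the equivariant isogenies of
degree $p$
\[
A\longrightarrow A'\longrightarrow A^{(p)}\longrightarrow A'^{(p)},
\]
where two consecutive maps compose to a relative Frobenius. Each of the three
differentials has rank one, and two consecutive ones compose to zero. We
obtain an equivariant exact sequence
\[
0\longrightarrow L_{-\varepsilon}\longrightarrow\Lie(A')
\longrightarrow L_\varepsilon^{(p)}\longrightarrow0 .
\]
The weights are $-\varepsilon$ and $p\varepsilon$, and they agree modulo $n$.
Hence the action is scalar.

For the second map, let $\tau$ generate $\mu_n(K^s)$. The endomorphism
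$\tau-1$ of $A$ is an \'etale isogeny. Therefore $\tau$ has a fixed point
$y_0\in Y(K^s)$, and $1+\tau+\dots+\tau^{n-1}=0$ on $A$. It follows that the
difference of two fixed points is killed by $n$, hence by $p+1$. So the finite
surjective morphism
\[
Y_{K^s}\longrightarrow Y_{K^s},\qquad y\longmapsto y_0-p\,(y-y_0)
\]
does not depend on $y_0$, and descends to $K$. It commutes with $\tau$. Since
$p$ kills $N$, it factors through $Y'$.
\end{proof}

\section{Rational surfaces}
\label{s:rat}

We keep the notation of Proposition \ref{sandwich}. The points of $Y'$ with
nontrivial stabilizer form a finite \'etale $K$-scheme. Let $\tilde Y$ be
its blow-up, and put
\[
S=\tilde Y/\mu_n .
\]
The stabilizers act by scalars on the tangent spaces of $Y'$, so $S$ is a
smooth projective surface over $K$. Proposition \ref{sandwich} gives dominant
rational maps over $K$:
\begin{equation}\label{maps}
X\dashrightarrow S\dashrightarrow X .
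\end{equation}

Over $k$, we can identify $Y'$ with $E\times E$ by Lemma \ref{power}. There
are $9$ fixed points if $n=3$, and $4$ if $n=4$. They give disjoint smooth
rational curves $C_i\subset S_k$ with $C_i^2=-n$. If $n=4$, the other twelve
points of order two give six disjoint $(-2)$-curves $D_j$. By the Hurwitz
formula, the pull-back of $K_S$ to $\tilde Y$ is $-(n-2)$ times the sum of the
exceptional curves above the fixed points. Hence, numerically,
\begin{equation}\label{canonical}
K_S\equiv-\frac{n-2}{n}\sum_i C_i,\qquad K_S\cdot C_i=n-2,\qquad K_S^2=-n .
\end{equation}

A \emph{weak del Pezzo surface} is a smooth projective surface whose
anticanonical class is nef and big. Such a surface is geometrically rational,
and its degree is at most $9$.

\begin{prop}\label{model}
There is a birational morphism $S\to S_0$ over $K$, where $S_0$ is a del
Pezzo surface of degree $3$, $6$ or $9$ if $n=3$, and a weak del Pezzo
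surface of degree $4$ or $8$ if $n=4$.
\end{prop}

\begin{proof}
Take $\Sigma$ from Lemma \ref{config}. For each member of $\Sigma$, consider
its translates in $Y'$ which pass through fixed points. In suitable
coordinates these are the curves $E\times\{e\}$ with $\tau e=e$. There are
three of them if $n=3$ and two if $n=4$. They are disjoint and $\tau$-stable,
and each fixed point lies on exactly one of them.

Such a translate contains exactly $n$ of the points blown up. For $n=3$ they
are fixed points. For $n=4$ two are fixed, and the other two form an orbit.
Its strict transform thus has self-intersection $-n$, and the image
$R\cong E/\langle\tau\rangle\cong\mathbf P^1$ in $S_k$ is a $(-1)$-curve. The
projection formula gives $R\cdot C_i=1$ for each fixed point on the
translate. For $n=4$, the curve $R$ also meets exactly one $D_j$, and
$R\cdot D_j=1$.

We claim that all these curves $R$ are disjoint. Take two translates
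belonging to different members of $\Sigma$. If their intersection number is
$1$, they meet transversally in one point, which must be fixed by $\tau$. If
it is $2$, then $n=4$ and $p$ is odd. The intersection is a torsor under a
group scheme of order $2$, so it consists of two transversal points. Both are
fixed by $\tau^2$. In either case the blow-up separates the two translates,
which proves the claim.

The curves $R$ are defined over $K^s$ and form a Galois-stable set, so we can
contract them over $K$. If $n=3$, or if $\Sigma$ is of type (b), let $S_0$ be
the result. If $n=4$ and $\Sigma$ is of type (a), then the translates meet
only at fixed points, so different curves $R$ meet different curves $D_j$.
These $2|\Sigma|$ curves $D_j$ become disjoint $(-1)$-curves, and we contract
them as well to obtain $S_0$. Write $\bar C_i$ for the image of $C_i$.
From (\ref{canonical}) we get the following table.
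\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $K_{S_0}^2$ & $-K_{S_0}\cdot\bar C_i$\\
\hline
$n=3$ & $3|\Sigma|-3$ & $|\Sigma|-1$\\
$n=4$, type (a) & $4|\Sigma|-4$ & $2|\Sigma|-2$\\
$n=4$, type (b) & $2|\Sigma|-4$ & $|\Sigma|-2$\\
\hline
\end{tabular}
\end{center}
All entries are positive. As $-K_{S_0}$ is numerically a positive multiple
of $\sum\bar C_i$, it is nef and big. The bound $K_{S_0}^2\leq9$ leaves the
degrees stated.

It remains to prove ampleness for $n=3$. An irreducible curve $\Gamma$ with
$K_{S_0}\cdot\Gamma=0$ is disjoint from all $\bar C_i$. The curves $R$ are
contracted to points of the $\bar C_i$, so the preimage of $\Gamma$ in $S_k$
meets no $C_i$ and no $R$. It gives a curve in $Y'_k$ which is disjoint from
translates of two different elliptic subgroups. This is impossible, since the
sum of two such translates is ample.
\end{proof}

The \emph{index} of a variety is the greatest common divisor of the degrees
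of its closed points. We will repeatedly use the Lang--Nishimura lemma: if
$U\dashrightarrow W$ is a rational map over a field, $U$ has a smooth
rational point and $W$ is proper, then $W$ has a rational point
(cf.\ Poonen \cite[Thm.~3.6.11]{P}). In particular, the index is a birational
invariant of smooth projective varieties. We also need the
Cassels--Swinnerton-Dyer conjecture for surfaces.

\begin{fact}[Alexeev--Schreieder \cite{AS}]\label{csd}
Over any field, a smooth cubic surface of index $1$ has a rational point.
\end{fact}

\begin{prop}\label{points}
If the index of $S$ is prime to $n$, then $S(K)\neq\emptyset$.
\end{prop}

\begin{proof}
The index divides $K_S^2=-n$, so it equals $1$. It suffices to find a
rational point on $S_0$. In degree $3$ this is Fact \ref{csd}. The other
degrees are classical (cf.\ Coray \cite{Co}), and we recall the arguments.
They apply to imperfect fields because $S_0$ splits over $K^s$ by
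Coombes \cite{Cb}.

In degree $9$, we have a Severi--Brauer surface of index $1$, which is
$\mathbf P^2$.

In degree $6$, the complement $U$ of the six lines is a torsor under a torus.
If $K$ is finite, it is trivial by Lang's theorem. Let $K$ be infinite.
Whenever $S_0$ has a point over a finite extension $L$, it is rational over
$L$ (cf.\ \cite[Section 9.4]{P}), so $U(L)\neq\emptyset$ and $[L:K]$ kills the
class of $U$. Hence this class is trivial.

In degree $8$, the surface is geometrically a Hirzebruch surface
$\mathbf F_m$. If $m>0$, the negative section is a conic over $K$, and the
ruling maps $S_0$ onto it. This conic has a point of odd degree, hence a
rational point. If $m=0$, then $S_0$ is the Weil restriction of a conic over
a quadratic \'etale algebra. A point of odd degree again splits the conic.

In degree $4$ we have $n=4$, so $p$ is odd. The anticanonical model
$W\subset\mathbf P^4$ is an intersection of two quadrics $Q_1=Q_2=0$ with at
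most rational double points (Demazure \cite{D}). It has a point of odd
degree. By Springer's theorem, $Q_1+tQ_2$ is isotropic over $K(t)$. By the
Amer--Brumer theorem \cite{B}, this implies $W(K)\neq\emptyset$. A smooth
rational point of $W$ lifts to $S_0$. Projection from a singular rational
point maps $W$ birationally onto a geometrically integral quadric surface.
Its minimal resolution has degree $8$ and index $1$, so the previous case and
the Lang--Nishimura lemma finish the proof.
\end{proof}

\section{Rational points on the K3 surfaces}

\subsection{Proof of Theorem \ref{index}}

Suppose that $X(L)\neq\emptyset$ with $[L:K]$ prime to $n$. The first map in
(\ref{maps}) and the Lang--Nishimura lemma give $S(L)\neq\emptyset$. Thus the
index of $S$ is prime to $n$, and $S(K)\neq\emptyset$ by Proposition
\ref{points}. The second map in (\ref{maps}) gives $X(K)\neq\emptyset$.
\qed

\subsection{Proof of Theorem \ref{main}}

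The arithmetic input is the prime-to-$p$ local-global principle for
zero-cycles on rational surfaces. It is due to Tian and builds on work of
Koll\'ar--Tian \cite{KT}. We only need the following case.

\begin{fact}[Tian \cite{T}]\label{tian}
Let $S$ be a smooth projective geometrically rational surface over a global
field $K$ of characteristic $p>0$. If $S(\mathbf A_K)^{\Br}\neq\emptyset$,
then the index of $S$ is a power of $p$.
\end{fact}

Let $(x_v)\in X(\mathbf A_K)^{\Br_1}$. The first map in (\ref{maps}) is a
morphism $\varphi:U\to S$, where $U\subset X$ has finite complement. By
purity for regular surfaces, $\Br(U)=\Br(X)$. The surface $S_{K^s}$ is
rational by Proposition \ref{model} and \cite{Cb}. Therefore
$\Br(S_{K^s})=0$, which has two consequences. First,
$\varphi^*\Br(S)\subset\Br_1(X)$. Secondly, the quotient of $\Br(S)$ by the
constant classes embeds into the finite group
$\mathrm H^1(K,\mathrm{Pic}(S_{K^s}))$. Let $\beta_1,\dots,\beta_m\in\Br(S)$
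represent its elements.

For each place $v$, evaluation of a Brauer class is locally constant on
$X(K_v)$ (cf.\ \cite[Prop.~8.2.9]{P}), and $U(K_v)$ is dense in $X(K_v)$
because $X$ is smooth. Choose $x_v'\in U(K_v)$ at which each
$\varphi^*\beta_j$ takes the same value as at $x_v$. Then
\[
\sum_v\mathrm{inv}_v\,\beta_j(\varphi(x'_v))
=\sum_v\mathrm{inv}_v\,(\varphi^*\beta_j)(x_v)=0
\qquad(j=1,\dots,m).
\]
Hence $(\varphi(x'_v))\in S(\mathbf A_K)^{\Br}$. By Fact \ref{tian}, the index
of $S$ is prime to $n$. Proposition \ref{points} gives $S(K)\neq\emptyset$,
and the second map in (\ref{maps}) gives $X(K)\neq\emptyset$.
\qed

\begin{remark}
For $n=3$, the surface $S_0$ is unirational over $K$ once it has a rational
point; in degree $3$ this is a theorem of Koll\'ar \cite{Ko}. By
(\ref{maps}), the same holds for $X$. So in this case the rational points in
Theorem \ref{main} are even Zariski dense.
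\end{remark}

\section{Examples}

The first example proves Corollary \ref{cor}.

\begin{ex}\label{ex:prod}
Let $f,g\in K[x]$ be separable, of degree $3$ if $n=3$ and of degree $2$ if
$n=4$. The smooth projective curves
\[
T_f:\ u^n=f(x),\qquad T_g:\ v^n=g(y)
\]
have genus one, with regular forms $dx/u^{n-1}$ and $dy/v^{n-1}$. Their
Jacobians are supersingular, since $p\equiv-1$ mod $n$. Let $\xi\in\mu_n$ act
on $Y=T_f\times T_g$ by $(u,v)\mapsto(\xi u,\xi^{-1}v)$. The weights are $1$
and $-1$, and the invariant $z=uv$ shows that $X$ is birational to
\[
z^n=f(x)g(y).
\]
In Proposition \ref{sandwich} we may take $Y'=T_f\times T_g^{(p)}$. With
$w=u/v^p$ and $y_1=y^p$, we find that $S$ is birational to
\begin{equation}\label{explicit}
f(x)=w^n\,g^{(p)}(y_1),
\end{equation}
where $g^{(p)}$ arises from $g$ by raising the coefficients to the $p$-th
power. Up to birational equivalence, this is a cubic surface for $n=3$ and a
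Ch\^atelet surface for $n=4$.
\end{ex}

\begin{ex}
The theorems are not restricted to twists of one surface. Let $E_0$ be the
curve $y^2+y=x^3$ if $n=3$, and $y^2=x^3-x$ if $n=4$, with its natural action
of $\mu_n$. For $t\in K$ with $t\notin\mathbf F_{p^2}$, embed $\alpha_p$ into
$E_0\times E_0$ with slope $t$. The diagonal action descends to
$A=(E_0\times E_0)/\alpha_p$, where it has weights $1$ and $-1$. The
associated K3 surfaces have Artin invariant $2$ by Katsura--Sch\"utt
\cite[Section 3]{KS}. Every class in $\mathrm H^1(K,A^{\mu_n})$ defines an
$A$-torsor with $\mu_n$-action to which our results apply.
\end{ex}

We end with a surface for which the Brauer group is needed. The computation
is modelled on Iskovskikh's well-known Ch\^atelet surface.

\begin{ex}\label{ex:fail}
Let $p\equiv3$ mod $4$ and $K=\mathbf F_p(t)$. Let $e\in\mathbf F_p[t]$ be the
minimal polynomial of a generator of $\mathbf F_{p^2}^*$. Thus $e$ is monic
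and irreducible of degree $2$, and $e(0)$ is a non-square. We claim that the
K3 model $X$ of
\[
z^4=(x^2+te^2)(t^3-y^2)
\]
violates the Hasse principle. After renaming $w^2y_1$ as $y$ and
$t^{(3p-1)/4}w$ as $w$, equation (\ref{explicit}) becomes
\[
x^2+y^2=t\,(w^2-e)(w^2+e).
\]
By (\ref{maps}) and the Lang--Nishimura lemma, it suffices to prove the claim
for the smooth projective conic bundle defined by this equation.

At a place of even degree, $-1$ is a square and there are local points. At a
place $v$ of odd degree, an element of $K_v^*$ is a sum of two squares exactly
when its valuation is even. If $v\neq0,\infty$, we can therefore take $w=0$.
At $v=0$ the element $-e$ is a square, and we take $w$ with $v(w^2+e)=1$. At
$v=\infty$ the element $e$ is a square, and we take $w$ with $v(w^2-e)=-1$.
So there are points everywhere locally.

The fibre at $w=\infty$ has no rational point, as $t$ is not a sum of two
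squares. Suppose that the fibre at $w\in K$ has one, and let $v$ be a place of
odd degree. The smaller of the valuations of $w^2-e$ and $w^2+e$ equals
$\min(v(w^2),v(e))$, which is even. Moreover, $w^2\mp e$ can have odd
valuation only if $\pm e$ is a square in $K_v$. Since $t(w^2-e)(w^2+e)$ has
even valuation, we deduce that $v(w^2-e)$ is odd for $v=\infty$, and even at
every other place of odd degree. Then the divisor of $w^2-e$ has odd degree,
a contradiction.

Thus $X(\mathbf A_K)\neq\emptyset$ and $X(K)=\emptyset$. By Theorem
\ref{main}, the failure is explained by $\Br_1(X)$.
\end{ex}

\end{document}
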